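# Testing Elliptical Models in Every Dimension without Moment Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Lopes proved that a kurtosis test for elliptical models is asymptotically valid for arbitrary covariance matrices, provided that $p\asymp n$ and the radial variable is tightly concentrated. We construct a kurtosis test that needs neither proviso. Its null distribution is within $C/\sqrt n$ of $N(0,1)$, with $C$ absolute, for every dimension, scatter matrix and radial law. A second version allows an unknown center. When the covariates are not too strongly correlated, the new test is twice as efficient as the original one against all contiguous i.i.d. alternatives. We also extend the theorem of Wang and Lopes, for their own statistic, to $p=o(n^2)$ and eight moments, and show that both of our growth conditions are sharp.

*Keywords: elliptical models, goodness-of-fit, Berry–Esseen bound, U-statistics*

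## 1 Introduction

An elliptical random vector in $\mathbb R^p$ has the form $\boldsymbol\mu+\xi\Sigma^{1/2}\mathbf u$, with $\mathbf u$ uniform on the unit sphere and $\xi$ an independent radial variable. Much of the appeal of this model is that $\xi$ is arbitrary. A goodness-of-fit test based on $n$ observations should therefore hold its level whatever $\xi$, $\Sigma$ and $p$ may be.

Existing guarantees fall short of this. The kernel test of Tang and Li (2024) lets $p$ grow only slowly. Wang and Lopes (2024) compare two kurtosis estimates and obtain a normal limit for arbitrary $\Sigma$. They assume $\boldsymbol\mu=0$, $p\asymp n$, $\mathbf E\xi^2=p$, and

$$p\operatorname{var}(\xi^2/p)\to\tau<\infty,\qquad \|\xi^2/p-1\|_{L^8}=o(p^{-1/4}).\tag{1}$$

This excludes every multivariate $t$ law with fixed degrees of freedom. Wu, Yang, Deng and Guo (2026) reach $\log p=o(n^{1/14})$ with a maximum of kurtosis differences. They keep the first condition in (1) and sixteen moments, bound the correlations away from $\pm1$, and obtain a Gaussian approximation error of order $n^{-1/6}$ up to logarithms. Zhang and Feng (2026) allow an unknown center and heavier tails, but require a well-conditioned $\Sigma$ with a sparse inverse.

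Our main result, Theorem 1, is a Berry–Esseen bound of order $n^{-1/2}$ that is free of all these restrictions. Theorem 2 strengthens the main theorem of Wang and Lopes for their own statistic and shows where that statistic breaks down. Theorem 3 concerns power.

We retain their strategy of comparing two kurtosis estimates, but build the estimates from an exact invariance. If $\mathbf x,\mathbf x'$ are independent and centered elliptical with the same $\Sigma$, and $\mathbf b^\top\Sigma\mathbf b>0$, then

$$\mathbf x\oplus_{\mathbf b}\mathbf x'=\langle\mathbf b,\mathbf x'\rangle\,\mathbf x+\langle\mathbf b,\mathbf x\rangle\,\mathbf x'\tag{2}$$

has the same directional distribution as $\mathbf x$. The operation is bilinear, so the radial variables factor out. By contrast, when the covariates are independent, mixing two observations moves the kurtosis toward 3.

The invariance is a vector form of an identity of Shepp (1964), and it restates the classical stability of the multivariate Cauchy law. Removing $\xi$ by passing to directions is also classical (Tyler, 1987). What we add is the use of (2) for testing, together with moment bounds that are uniform in $p$ and $\Sigma$.

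**Notation and conventions.** The entrywise $\ell_q$ norm is $\|\cdot\|_q$, and $\|\cdot\|=\|\cdot\|_2$. Let $R$ be the correlation matrix associated with $\Sigma$, and put

$$r=\|R\|_2^2/p^2,\qquad s=\|R\|_4^2/p,\qquad \nu=\operatorname{tr}(\Sigma^2)/\operatorname{tr}(\Sigma)^2 .$$

Then $1/p\le s^2\le r\le s\le1$ and $1/p\le\nu\le1$. We write $X=O_{L^q}(a)$ if $\|X\|_{L^q}\lesssim a$. In Appendix B, implied constants depend on $q$ at most.

## 2 Method

Suppose first that the data $\mathbf x_1,\dots,\mathbf x_n$ are centered, with $n\ge16$. Let $n_0=\lceil\sqrt n\rceil$ and $N=n-n_0$. The last $n_0$ observations serve only to standardize the covariates:

$$d_j=\prod_{i>N}|x_{ij}|^{1/n_0},\qquad y_{ij}=x_{ij}/d_j\quad(i\le N).$$

For $\mathbf y\ne0$, define

$$K(\mathbf y)=6-9\,\frac{\|\mathbf y\|_2^4}{p\|\mathbf y\|_4^4}\in[-3,6).$$

This is a bounded increasing function of the kurtosis of the entries of $\mathbf y$, and it agrees with that kurtosis to first order at 3. With $\mathbf b\sim N(0,I_p)$, put

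$$h_0(\mathbf y,\mathbf y')=\tfrac12K(\mathbf y)+\tfrac12K(\mathbf y')-\mathbf E_{\mathbf b}K(\mathbf y\oplus_{\mathbf b}\mathbf y').$$

The last term is a one-dimensional integral. For unit vectors, it is the average over $\theta\in[0,2\pi]$ of
$$K\big(\cos\theta\,\|\mathbf y+\mathbf y'\|(\mathbf y+\mathbf y')+\sin\theta\,\|\mathbf y-\mathbf y'\|(\mathbf y-\mathbf y')\big).$$

The kernel $h_0$ can degenerate. For instance, it vanishes when $\Sigma$ has rank one. We therefore add a small odd term. Let $\rho(\mathbf y,\mathbf y')$ be the cosine of the angle between the two vectors, let $\varepsilon(\mathbf y)$ be the sign of the first entry, and set

$$h(\mathbf y,\mathbf y')=h_0(\mathbf y,\mathbf y')+\big(\varepsilon(\mathbf y)+\varepsilon(\mathbf y')\big)\rho(\mathbf y,\mathbf y')^2 .$$

For definiteness, a zero $d_j$ is replaced by 1, and $h_0$ and $\rho$ are zero if an argument is zero.

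### 2.1 Estimating the variance

For a symmetric kernel of degree $k$, let $U$ be its average over all $k$-subsets of $\{1,\dots,N\}$, and let $q_i$ be its average over the subsets containing $i$. The jackknife-studentized statistic is

$$\frac{\sqrt N\,U}{\hat v},\qquad \hat v^2=\frac{k^2(N-1)}{(N-k)^2}\sum_{i=1}^N(q_i-U)^2.\tag{3}$$

If $\hat v=0$, it is $0$ or $\pm\infty$ according to the sign of $U$. Our test statistic $S_n$ is (3) for the kernel $h$, and we reject when $|S_n|>\Phi^{-1}(1-\alpha/2)$.

### 2.2 Unknown center

Take $N=n-2n_0$, and compute the $d_j$ from $n_0$ disjoint differences of the last $2n_0$ observations. Attach an independent random sign $\varepsilon_i$ to each $\mathbf y_i$. Let $h^*$ be the average of

$$h_0(\mathbf y_1-\mathbf y_2,\mathbf y_3-\mathbf y_4)+(\varepsilon_1+\dots+\varepsilon_4)\,\rho(\mathbf y_1-\mathbf y_2,\mathbf y_3-\mathbf y_4)^2$$

over the three pairings of the four indices. Let $S_n^*$ be (3) for this kernel of degree 4. It is invariant under translations of the data.

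### 2.3 The statistic of Wang and Lopes

Let $n=2m$, and let $\tilde\kappa$ be the average over $j$ of $m\sum_{i\le m}x_{ij}^4/(\sum_{i\le m}x_{ij}^2)^2$. From the second half of the data, compute the unbiased sample variance $\check\varsigma^2$ of the $\|\mathbf x_i\|^2$, the matrix $\check\Sigma=\frac1m\sum_{i>m}\mathbf x_i\mathbf x_i^\top$, the traces $\check\nu_k=\operatorname{tr}\check\Sigma^k$, and $\check L=\check\nu_2-\check\nu_1^2/m$. Then

$$\check\kappa=\frac{3(\check\varsigma^2+\check\nu_1^2)}{\check\nu_1^2+2\check L},\qquad T_n=\sqrt{pm}\,\Big(\frac{\tilde\kappa-\check\kappa}3+\frac2m\Big).$$

Define $\hat\Sigma,\hat\nu_k,\hat L$ likewise from all $n$ observations, and let $\hat R$ be the correlation matrix of $\hat\Sigma$. Their variance estimate is

$$\hat\sigma_n^2=\frac8{3p}\Big((1-\hat\beta)\|\hat R\|_4^4+3\hat e\,\|\hat R\|_2^2\Big)+\frac{8p(2\hat\nu_4+\hat L^2)}{(\hat\nu_1^2+2\hat L)^2},$$

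$$1-\hat\beta=\frac{\frac1n\sum_i\|\mathbf x_i\|^8}{g_4(\hat\Sigma)-\frac{12}n(\hat\nu_1^4+2\hat\nu_1^2\hat\nu_2-\hat\nu_1^4/n)}.$$

Here $g_4(A)=\mathbf E(\mathbf z^\top A\mathbf z)^4$ for $\mathbf z\sim N(0,I_p)$, which is a polynomial in $\operatorname{tr}A,\dots,\operatorname{tr}A^4$. The quantity $\hat e$ is a thresholded correction, of which we use only that $|\hat e|\le p^{-3/4}\log p$.

## 3 Theory

**Assumption 1.** The observations are $\mathbf x_i=\boldsymbol\mu+\xi_i\Sigma^{1/2}\mathbf u_i$, where $\Sigma$ is positive semidefinite with positive diagonal, the pairs $(\xi_i,\mathbf u_i)$ are i.i.d., $\mathbf u_i$ is uniform on the unit sphere, and $\xi_i>0$ is independent of $\mathbf u_i$. We take $\boldsymbol\mu=0$ except in statements about $S_n^*$.

**Examples.** All multivariate $t$ laws, including the Cauchy law, and all Gaussian scale mixtures are covered. The matrix $\Sigma$ may be singular. If centered data have an atom at zero, one discards those observations and applies the next theorem conditionally on the number that remain.

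**Theorem 1.** *There is an absolute constant $C$ such that, under Assumption 1, for all $n\ge16$ and $p\ge1$,*

$$\sup_{x\in\mathbb R}\big|\mathbf P(S_n\le x)-\Phi(x)\big|\le\frac C{\sqrt n}.$$

*The same bound holds for $S_n^*$, for every $\boldsymbol\mu$ and $p\ge2$. In particular, both tests have level within $2C/\sqrt n$ of $\alpha$. In every dimension, there is a $\Sigma$ for which the left side is at least $1/(C\sqrt n)$.*

We next turn to the original statistic. From here on, all parameters may vary with $n$.

**Assumption 2.** Assumption 1 holds, except that $\xi_1$ may vanish. In addition, $\mathbf E\xi_1^2=p$ and

$$p\to\infty,\qquad p=o(n^2),\qquad \mathbf E(\xi_1^2/p-1)^4=o(1/p).$$

**Theorem 2.**

*(a) Under Assumption 2, $T_n/\hat\sigma_n\Rightarrow N(0,1)$.*

*(b) If the data are $N(0,I_p)$ and $p/n^2\to c\in(0,\infty]$, then $T_n/\hat\sigma_n\Rightarrow N(0,(1+3c)^{-1})$. For $c=\infty$ this is the point mass at zero.*

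*(c) Let $\Sigma=I_p$, $p\to\infty$, $p=o(n^2)$ and $\xi_1^2/p=1+p^{-1/4}Y$, where $Y$ has a fixed bounded law with mean zero. Then $T_n/\hat\sigma_n\Rightarrow N(0,1+\frac34\operatorname{var}(Y^2))$.*

**Remarks.** Part (a) contains Theorem 1 of Wang and Lopes. It drops the first condition in (1), weakens $L^8$ to $L^4$ in the second, and widens the range of $p$. Parts (b) and (c) show that neither $o(\cdot)$ in Assumption 2 can be replaced by $O(\cdot)$. So Theorem 1 above is false for the original statistic.

The final theorem uses the condition $r=o(s)$, which holds whenever $\|R\|_{\rm op}=o(\sqrt p)$. Let $M=\operatorname{diag}(\Sigma)^{-1/2}\Sigma^{1/2}$ and $H_4(z)=z^4-6z^2+3$.

**Theorem 3.**

*(a) Let $P_n$ satisfy Assumptions 1 and 2 with $r+\nu=o(s)$. Let $Q_n$ be any distributions such that $Q_n^{\otimes n}$ is contiguous to $P_n^{\otimes n}$. Then there is a bounded sequence $\theta_n$ such that, under $Q_n^{\otimes n}$,*

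$$S_n-\theta_n\Rightarrow N(0,1),\qquad T_n/\hat\sigma_n-\theta_n/\sqrt2\Rightarrow N(0,1).$$

*(b) Suppose that $r=o(s)$. Let $(f_\lambda)$ be a family of densities with $f_0$ standard normal, differentiable in quadratic mean at $0$ with score $H_4/24$. Let $\mathbf x_i=\Sigma^{1/2}\mathbf v_i$, where the $v_{ij}$ are i.i.d. with density $f_{c/\sqrt{np}}$. Then*

$$S_n-\frac{c\,\|M\|_4^4}{\sqrt{24p}\,\|R\|_4^2}\Rightarrow N(0,1).$$

*If $\Sigma$ is diagonal, no test with asymptotic level $\alpha$ at $N(0,\Sigma)$ has a larger limiting average power at $\pm c$. In (a) and (b), $S_n$ may be replaced by $S_n^*$.*

*(c) Suppose that the covariates are independent scaled copies of a fixed variable $Y$ with $\mathbf EY=0$, $\mathbf EY^2=1$, $\mathbf EY^4=\kappa\in[1,\infty)\setminus\{3\}$, and $\mathbf E|Y|^{-a}<\infty$ for some $a>0$. Then $|S_n|\to\infty$ in probability as $n,p\to\infty$.*

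**Remarks.** The factor $\sqrt2$ in (a) corresponds to a Pitman efficiency of 2. An example for (b) is $f_\lambda\propto(1+\lambda H_4/48)^2f_0$, whose excess kurtosis is $\lambda+O(\lambda^2)$.

We make no power comparison when $r\asymp s$. Also, $S_n$ depends only on directions, so it cannot detect a departure from ellipticity that leaves the directional law unchanged. We have not evaluated $C$ or carried out numerical experiments.

# Supplementary Material

Appendices B, C and D prove Theorems 1, 2 and 3. Appendix E states the background results.

## A Preliminaries

Write $\mathbf u_i=\mathbf z_i/\|\mathbf z_i\|$, with $\mathbf z_i\sim N(0,I_p)$ independent of $\xi_i$, and let $\boldsymbol\zeta_i=M\mathbf z_i\sim N(0,R)$. Let $H_k$ be the monic Hermite polynomials and $\bar H_k(\boldsymbol\zeta)=\frac1p\sum_jH_k(\zeta_j)$. Since

$$\mathbf E\,H_k(\zeta_j)H_l(\zeta_{j'})=k!\,R_{jj'}^k\,1\{k=l\},\tag{4}$$

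we have $\mathbf E\bar H_2^2=2r$ and $\mathbf E\bar H_4^2=24s^2$. We also use the identities

$$H_4(wz)=w^4H_4(z)+6w^2(w^2-1)H_2(z)+3(w^2-1)^2,\tag{5}$$

$$H_k(z\cos\theta+z'\sin\theta)=\sum_{l=0}^k\binom kl\cos^l\theta\,\sin^{k-l}\theta\;H_l(z)H_{k-l}(z').\tag{6}$$

Moments of Gaussian polynomials are compared through Lemma E.1 without further comment.

**Lemma A.1.** *Let $\mathbf y,\mathbf y'$ be independent $N(0,\Omega)$ vectors, and suppose that $\mathbf b^\top\Omega\mathbf b>0$. Then*

$$\frac{\mathbf y\oplus_{\mathbf b}\mathbf y'}{(\langle\mathbf b,\mathbf y\rangle^2+\langle\mathbf b,\mathbf y'\rangle^2)^{1/2}}\sim N(0,\Omega).$$

*Proof.* Scale $\mathbf b$ so that $\mathbf b^\top\Omega\mathbf b=1$. Write $\mathbf y=a\,\Omega\mathbf b+\mathbf e$, where $a=\langle\mathbf b,\mathbf y\rangle\sim N(0,1)$ is independent of $\mathbf e$, and do the same for $\mathbf y'$. In polar coordinates $(a',a)=\ell(\cos\vartheta,\sin\vartheta)$, the displayed vector equals

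$$\ell\sin(2\vartheta)\,\Omega\mathbf b+(\mathbf e\cos\vartheta+\mathbf e'\sin\vartheta).$$

The second summand has the law of $\mathbf e$ and is independent of $(\ell,\vartheta)$. Since $2\vartheta$ is uniform modulo $2\pi$, we have $\ell\sin2\vartheta\sim N(0,1)$. ∎

## B Normal approximation of $S_n$ and $S_n^*$

By enlarging $C$, we may assume that $n_0\ge32$.

### B.1 The standardization

Put

$$t_j=\exp\Big\{-\frac1{n_0}\sum_{i>N}\big(\log|\zeta_{ij}|-\mathbf E\log|\zeta_{11}|\big)\Big\}.$$

The radial factors in $d_j$ do not depend on $j$, so $\mathbf y_i$ is a positive multiple of the entrywise product $\mathbf t\circ\boldsymbol\zeta_i$. The kernel $h$ is invariant under positive scaling of each argument. We may therefore take $\mathbf y_i=\mathbf t\circ\boldsymbol\zeta_i$.

**Lemma B.1.** *Let $\mathcal E$ be the event that*

$$\frac{\sum_{j,k}(t_jt_k)^aR_{jk}^l}{\sum_{j,k}R_{jk}^l}\in[\tfrac12,2]\qquad\text{for all }a\in\{2,4\},\ l\in\{0,2,4\},$$

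*where $R_{jk}^0=1$. Then $\mathbf P(\mathcal E^c)\lesssim1/n_0$. Also, $\mathbf E((t_jt_k)^a-1)^2\lesssim1/n_0$ for $a\in\{2,4\}$.*

*Proof.* The moment generating function of $\log|\zeta_{11}|-\mathbf E\log|\zeta_{11}|$ is $1+O(x^2)$ for $|x|\le\frac12$. Hence $\mathbf Et_j^{4a}\le1+C/n_0$, and Cauchy–Schwarz gives $\mathbf E(t_jt_k)^{2a}\le1+C/n_0$. Jensen's inequality gives $\mathbf E(t_jt_k)^a\ge1$. This proves the second claim. The first follows from Minkowski's and Chebyshev's inequalities, because the weights $R_{jk}^l$ are non-negative. ∎

For the rest of this appendix, we condition on a value of $\mathbf t$ in $\mathcal E$. Then $\tau_a=\frac1p\sum_jt_j^a\in[\frac12,2]$ for $a=2,4$.

### B.2 Expansion of the kernel

Let $\boldsymbol\zeta,\boldsymbol\zeta'$ be independent $N(0,R)$ vectors, with $\mathbf y=\mathbf t\circ\boldsymbol\zeta$ and $\mathbf y'=\mathbf t\circ\boldsymbol\zeta'$. Define

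$$F_4(\boldsymbol\zeta)=\frac{\tau_2^2}{p\tau_4^2}\sum_jt_j^4H_4(\zeta_j),\qquad D=\frac{\tau_2^2}{p\tau_4^2}\sum_jt_j^4H_2(\zeta_j)H_2(\zeta_j').$$

By (4) and the definition of $\mathcal E$, both have $L^q$ norms of order $s$.

**Proposition B.2.** *We have $\mathbf Eh_0(\mathbf y,\mathbf y')=0$. For every $q\geq1$, we have $\|\rho^2\|_{L^q}\asymp r$ and*

$$h_0(\mathbf y,\mathbf y')=\tfrac18F_4(\boldsymbol\zeta)+\tfrac18F_4(\boldsymbol\zeta')-\tfrac34D+O_{L^q}(r).$$

*Proof.* The mean is zero by Lemma A.1 and Fubini's theorem.

*Step 1: expansion of $K$.* Let $A=\frac1p\sum_jy_j^4$ and $B=\frac1p\sum_jy_j^2$, so that $K=6-9B^2/A$. We have

$$A-3\tau_4=\frac1p\sum_jt_j^4(H_4+6H_2)(\zeta_j),\qquad B-\tau_2=\frac1p\sum_jt_j^2H_2(\zeta_j),$$

and both are $O_{L^q}(\sqrt r)$. Linearizing $K$ at $(A,B)=(3\tau_4,\tau_2)$ gives

$$K(\mathbf y)=c_0+F_2(\boldsymbol\zeta)+F_4(\boldsymbol\zeta)+e(\boldsymbol\zeta),$$

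where $c_0$ is a constant and $F_2=O_{L^q}(\sqrt r)$ is a linear combination of the $H_2(\zeta_j)$. The remainder satisfies

$$|e|\lesssim(A-3\tau_4)^2+(B-\tau_2)^2 .$$

Indeed, this is Taylor's theorem when both deviations are at most $\frac12$, and otherwise it follows from $|K|\le6$. Thus $e=O_{L^q}(r)$.

*Step 2: the mixing angle.* Let $\boldsymbol\zeta_\theta=\boldsymbol\zeta\cos\theta+\boldsymbol\zeta'\sin\theta$, and let $\vartheta$ be the polar angle of $(\langle\mathbf b,\mathbf y'\rangle,\langle\mathbf b,\mathbf y\rangle)$. Then $\mathbf y\oplus_{\mathbf b}\mathbf y'$ is a positive multiple of $\mathbf t\circ\boldsymbol\zeta_\vartheta$, and $\boldsymbol\zeta_\vartheta\sim N(0,R)$ by Lemma A.1. Jensen's inequality therefore gives $\mathbf E_{\mathbf b}e(\boldsymbol\zeta_\vartheta)=O_{L^q}(r)$.

Given $\mathbf y,\mathbf y'$, the angle $\vartheta$ is that of a $N(0,\Gamma)$ vector, where $\Gamma$ is the Gram matrix of $(\mathbf y',\mathbf y)$ divided by $p\tau_2$. The variable $\langle\mathbf y,\mathbf y'\rangle/p$ has variance of order $r$, so

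$$\gamma:=\|\Gamma-I_2\|=O_{L^q}(\sqrt r).$$

The conditional law of $\vartheta$ is within $C\gamma$ of the uniform law in total variation. This follows from Pinsker's inequality when $\gamma\le\frac12$, and is trivial otherwise.

The function $f(\theta)=(F_2+F_4)(\boldsymbol\zeta_\theta)$ is a trigonometric polynomial of degree at most 4. Writing $\langle\cdot\rangle$ for the uniform average over $\theta$, we thus have $\sup|f|\le9\langle|f|\rangle$. Since $\boldsymbol\zeta_\theta\sim N(0,R)$ for each fixed $\theta$,

$$\big\|\mathbf E_{\mathbf b}f(\vartheta)-\langle f\rangle\big\|_{L^q}\lesssim\|\gamma\|_{L^{2q}}\,\|F_2+F_4\|_{L^{2q}}\lesssim r .$$

*Step 3: cancellation.* By (6),

$$\langle f\rangle=\tfrac12\big(F_2(\boldsymbol\zeta)+F_2(\boldsymbol\zeta')\big)+\tfrac38\big(F_4(\boldsymbol\zeta)+F_4(\boldsymbol\zeta')\big)+\tfrac34D .$$

Hence $c_0$ and $F_2$ cancel from $h_0$, which gives the stated expansion.

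*Step 4: the cosine.* We have $|\rho|\le2\gamma$, as one sees by treating $\gamma\le\frac12$ and $\gamma>\frac12$ separately. So $\rho^2=O_{L^q}(r)$. Conversely, Cauchy–Schwarz gives

$$\sqrt r\lesssim\mathbf E|\langle\mathbf y,\mathbf y'\rangle|/p\le\tau_2\|\rho\|_{L^2}.\qquad∎$$

### B.3 Proof of Theorem 1

**The centered case.** The kernel $h_0$ and the function $\rho^2$ are even in each argument. It follows that $\mathbf Eh=0$ and

$$h_1:=\mathbf E(h\mid\boldsymbol\zeta)=\mathbf E(h_0\mid\boldsymbol\zeta)+\varepsilon(\mathbf y)\,\mathbf E(\rho^2\mid\boldsymbol\zeta).$$

The first summand is even in $\boldsymbol\zeta$ and the second is odd, so they are orthogonal. Hence $\|h_1\|_{L^2}\ge\mathbf E\rho^2\gtrsim r$. Proposition B.2 also gives

$$h_1=\tfrac18F_4(\boldsymbol\zeta)+O_{L^2}(r),\tag{7}$$

so that $s\lesssim\|h_1\|_{L^2}+r\lesssim\|h_1\|_{L^2}$. Since $r\le s$, we conclude that

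$$\|h\|_{L^4}\lesssim s\lesssim\|h_1\|_{L^2}.\tag{8}$$

Lemma E.2 now gives the bound $C/\sqrt N$ conditionally on $\mathbf t\in\mathcal E$. Adding $\mathbf P(\mathcal E^c)\lesssim n^{-1/2}$ proves the claim for $S_n$.

**Unknown center.** For $p\ge2$, the vector $\xi_1\mathbf u_1-\xi_2\mathbf u_2$ is rotation invariant and almost surely non-zero. Differences of observations therefore satisfy Assumption 1 with center zero and the same $\Sigma$. Lemma B.1 and Proposition B.2 apply to them, giving $\mathbf Eh^*=0$ and $\|h^*\|_{L^4}\lesssim s$.

Let $h_1^*=\mathbf E(h^*\mid\xi_1,\mathbf z_1,\varepsilon_1)$. Its summand $\varepsilon_1\mathbf E(\rho^2\mid\xi_1,\mathbf z_1)$ is orthogonal to the rest, so $\|h_1^*\|_{L^2}\gtrsim r$. We claim that

$$h_1^*=\tfrac18\,\mathbf E(c_1^4\mid\xi_1)\,F_4(\boldsymbol\zeta_1)+O_{L^2}(r),\qquad c_i=\frac{\xi_i}{(\xi_1^2+\xi_2^2)^{1/2}}.\tag{9}$$

By symmetry, $\mathbf Ec_1^4\ge(\mathbf Ec_1^2)^2=\frac14$. Thus (9) yields (8) for $h^*$, and Lemma E.2 finishes the proof as before.

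To prove (9), take an independent $\chi$ with $\chi^2\sim\chi_p^2$, and put

$$\boldsymbol\zeta_{12}=a_1\boldsymbol\zeta_1-a_2\boldsymbol\zeta_2,\qquad a_i=\frac{c_i\,\chi}{\|\mathbf z_i\|\,(1-2c_1c_2\langle\mathbf u_1,\mathbf u_2\rangle)^{1/2}}.$$

Then $\boldsymbol\zeta_{12}\sim N(0,R)$, and $\mathbf y_1-\mathbf y_2$ is a positive multiple of $\mathbf t\circ\boldsymbol\zeta_{12}$. Proposition B.2 gives

$$h_1^*=\tfrac18\mathbf E\big(F_4(\boldsymbol\zeta_{12})\mid\xi_1,\mathbf z_1\big)+O_{L^2}(r).$$

For deterministic $\mathbf v\in\mathbb R^2$, write

$$F_4(v_1\boldsymbol\zeta_1-v_2\boldsymbol\zeta_2)=\frac{3\tau_2^2}{\tau_4}(\|\mathbf v\|^2-1)^2+J(\mathbf v).$$

By (5), $J(\mathbf v)=O_{L^q}(\sqrt r)$ for $\|\mathbf v\|\le2$. As $J$ is a polynomial of degree 4 in $\mathbf v$, its coefficients are $O_{L^q}(\sqrt r)$ too.

For each fixed $q$ and all sufficiently large $p$, the variables $\chi/\|\mathbf z_i\|-1$ and $\langle\mathbf u_1,\mathbf u_2\rangle$ are $O_{L^q}(p^{-1/2})$, and $(1-|\langle\mathbf u_1,\mathbf u_2\rangle|)^{-1}=O_{L^q}(1)$. Hence $a_i-c_i=O_{L^q}(p^{-1/2})$, and Hölder's inequality gives

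$$\big\|F_4(\boldsymbol\zeta_{12})-F_4(c_1\boldsymbol\zeta_1-c_2\boldsymbol\zeta_2)\big\|_{L^2}\lesssim p^{-1}+p^{-1/2}\sqrt r\lesssim r .$$

For bounded $p$, the bound by $r$ is trivial because $r\ge1/p$. Finally, (6) shows that the conditional mean of $F_4(c_1\boldsymbol\zeta_1-c_2\boldsymbol\zeta_2)$ given $(\xi_1,\xi_2,\mathbf z_1)$ is $c_1^4F_4(\boldsymbol\zeta_1)$. This proves (9).

**The lower bound.** If every entry of $\Sigma$ is 1, then $h_0=0$ and $\rho^2=1$. So $S_n$ is a function of a sum of $N$ random signs, and it has an atom of mass $\gtrsim N^{-1/2}$. ∎

## C The limiting distribution of $T_n/\hat\sigma_n$

By scale invariance, assume that $\operatorname{tr}\Sigma=1$. Put

$$\eta_i=\xi_i^2/p-1,\qquad \delta=\|\eta_1\|_{L^4}+p^{-1/2}.$$

In all three parts of Theorem 2, we have $p\to\infty$ and $\delta^2\lesssim p^{-1/2}\le s$. In part (a), $\delta^2=o(s)$. Note also that $p=o(n^2)$ implies $1/n=o(s)$.

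Write $\mathbf x_i=w_i\mathbf g_i$, with $\mathbf g_i=\Sigma^{1/2}\mathbf z_i$ and $w_i=\xi_i/\|\mathbf z_i\|$, and let

$$\omega_i=w_i^2-1=\eta_i+(1+\eta_i)\big(p/\|\mathbf z_i\|^2-1\big).$$

The last factor is $O_{L^q}(p^{-1/2})$ for each fixed $q$, and $\eta_i$ is independent of $\mathbf z_i$. Hence, for polynomials $P(\mathbf z_1)$ of bounded degree and $k=1,\dots,4$,

$$\|\omega_1^kP\|_{L^{4/k}}\lesssim\delta^k\|P\|_{L^2},\qquad \|\omega_1-\eta_1\|_{L^4}\lesssim p^{-1/2}.\tag{10}$$

The fourth moments of $\mathbf x_1$ are $\kappa/3$ times those of $\mathbf g_1$, where $\kappa=3\mathbf E\xi_1^4/(p(p+2))=3+O(\delta^2)$.

### C.1 The first kurtosis estimate

**Lemma C.1.** *If $p=o(n^2)$, then*

$$\tilde\kappa=\kappa-\frac6m+\frac1m\sum_{i\le m}\Big(\bar H_4(\boldsymbol\zeta_i)+3(\eta_i^2-\mathbf E\eta_i^2)\Big)+\frac{O_{\mathbf P}(\delta\sqrt r)+o_{\mathbf P}(s)}{\sqrt n}.$$

*Proof.* Let $a_{ij}=w_i^2\zeta_{ij}^2-1$ and $b_{ij}=w_i^4\zeta_{ij}^4-\kappa$, with averages $\bar a_j,\bar b_j$ over $i\le m$. Then $\|\bar a_j\|_{L^4}+\|\bar b_j\|_{L^2}\lesssim n^{-1/2}$. A union bound shows that $\max_j|\bar a_j|\le\frac12$ with probability $1-O(p/n^2)$. On this event,

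$$\frac{\kappa+\bar b_j}{(1+\bar a_j)^2}=\kappa+(\bar b_j-2\kappa\bar a_j)+\bar a_j(3\kappa\bar a_j-2\bar b_j)+O\big(|\bar a_j|^3+\bar a_j^2|\bar b_j|\big).$$

Averaged over $j$, the last term is $O_{\mathbf P}(n^{-3/2})=o_{\mathbf P}(s/\sqrt n)$.

For the linear term, note that

$$b_{ij}-2\kappa a_{ij}=H_4(w_i\zeta_{ij})-\mathbf EH_4(w_i\zeta_{ij})-2(\kappa-3)a_{ij}.$$

By (5) and (10), its average over $j$ equals $\bar H_4(\boldsymbol\zeta_i)+3(\eta_i^2-\mathbf E\eta_i^2)$ plus a centered error. These errors are independent over $i$ and are $O_{L^2}(\delta\sqrt r+\delta^3)$, where $\delta^3=o(s)$.

The quadratic term is $m^{-2}\sum_{i,i'}G_{ii'}$, where $G_{ii'}=\frac1p\sum_ja_{ij}(3\kappa a_{i'j}-2b_{i'j})$. By (10), $G_{ii}$ differs by $O_{L^1}(\delta)$ from $\frac1p\sum_jP(\zeta_{ij})$, where

$$P(z)=9(z^2-1)^2-2(z^2-1)(z^4-3).$$

This polynomial is even and has Gaussian mean $-6$. So (4) gives $G_{ii}=-6+O_{L^1}(\delta+\sqrt r)$.

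The $G_{ii'}$ with $i\ne i'$ are centered, and they are uncorrelated across distinct unordered pairs. Moreover,

$$\mathbf EG_{12}^2\lesssim p^{-2}\sum_{j,k}|\mathbf Ea_{1j}a_{1k}|=p^{-2}\sum_{j,k}\big|\tfrac\kappa3(1+2R_{jk}^2)-1\big|\lesssim r+\delta^2 .$$

The quadratic term is therefore $-6/m+O_{\mathbf P}(\sqrt s/n)$, and $\sqrt s/n=o(s/\sqrt n)$. ∎

### C.2 The second kurtosis estimate

Let $G(\mathbf g)=(\|\mathbf g\|^2-1)^2+2\nu-4\mathbf g^\top\Sigma\mathbf g$. This is the Wick square of $\|\mathbf g\|^2$. It has mean zero and variance $8(\nu^2+2\nu_4)$, where $\nu_4=\operatorname{tr}\Sigma^4\le\nu^2$.

**Lemma C.2.** *With no restriction on $p/n$,*

$$\frac{\check\kappa-\kappa}3=\frac1{m(1+2\nu)}\sum_{i>m}\Big(G(\mathbf g_i)+\eta_i^2-\mathbf E\eta_i^2\Big)+\frac{O_{\mathbf P}(\delta\sqrt\nu)+o_{\mathbf P}(s+\nu)}{\sqrt n}.$$

*Proof.* Let $W$ be the average of $\langle\mathbf x_i,\mathbf x_{i'}\rangle^2$ over pairs in the second half of the data. Direct algebra gives

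$$\check L=\tfrac{m-1}m\big(W+\check\varsigma^2/m\big).\tag{11}$$

We have $W=\nu+O_{\mathbf P}(\nu/\sqrt n)$ and $\mathbf E\check\varsigma^2=\frac\kappa3(1+2\nu)-1\lesssim\nu+\delta^2$. Hence

$$\frac{\check\kappa}3-1=\frac{\check\varsigma^2-2\check L}{\check\nu_1^2+2\check L}=\frac{\check\varsigma^2-2W+O_{\mathbf P}((\nu+\delta^2)/n)}{1+2\nu+O_{\mathbf P}((\sqrt\nu+\delta)/\sqrt n)}.\tag{12}$$

The quantity $\check\varsigma^2-2W$ is a U-statistic with kernel

$$f(\mathbf x,\mathbf x')=\tfrac12(\|\mathbf x\|^2-\|\mathbf x'\|^2)^2-2\langle\mathbf x,\mathbf x'\rangle^2$$

and mean $(\frac\kappa3-1)(1+2\nu)=O(\delta^2)$. The variables $\|\mathbf g\|^2-1$ and $\langle\mathbf g,\mathbf g'\rangle$ are $O_{L^q}(\sqrt\nu)$. So (10) gives

$$f(\mathbf x,\mathbf x')=f(\mathbf g,\mathbf g')+\tfrac12(\eta-\eta')^2+O_{L^2}(\delta\sqrt\nu).$$

The first two kernels on the right are $O_{L^2}(\nu+\delta^2)$, and twice their centered first projections are $G(\mathbf g)$ and $\eta^2-\mathbf E\eta^2$. By Hoeffding's decomposition, $\check\varsigma^2-2W$ minus its mean equals

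$$\frac1m\sum_{i>m}\big(G(\mathbf g_i)+\eta_i^2-\mathbf E\eta_i^2\big)+O_{\mathbf P}\Big(\frac{\delta\sqrt\nu}{\sqrt n}+\frac{\nu+\delta^2}n\Big).$$

Substituting into (12) proves the lemma. ∎

### C.3 Ratio consistency of $\hat\sigma_n^2$

Let
$$\sigma_n^2=\frac{8ps^2}3+\frac{8p(\nu^2+2\nu_4)}{(1+2\nu)^2},$$
so that $\sigma_n^2\asymp p(s+\nu)^2$.

**Lemma C.3.** *The first summand of $\hat\sigma_n^2$ is $\frac8{3p}\|\hat R\|_4^4(1+o_{\mathbf P}(1))$. If $p=o(n^2)$, then $\hat\sigma_n^2/\sigma_n^2\to1$ in probability.*

*Proof.* We have $\mathbf E\|\hat\Sigma-\Sigma\|_2^2\le\mathbf E\|\mathbf x_1\|^4/n\lesssim1/n$. Schatten norms of order at least 2 are dominated by the Frobenius norm, so

$$\hat\nu_k^{1/k}=(\operatorname{tr}\Sigma^k)^{1/k}+O_{\mathbf P}(n^{-1/2})\tag{13}$$

for $k=2,3,4$. Chebyshev's inequality gives the same for $k=1$. Thus $g_4(\hat\Sigma)=g_4(\Sigma)+o_{\mathbf P}(1)$, and $g_4(\Sigma)\asymp1$.

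By (10), $\|\mathbf x_i\|^8=\|\mathbf g_i\|^8+O_{L^1}(\delta)$, so $\frac1n\sum_i\|\mathbf x_i\|^8=g_4(\Sigma)+o_{\mathbf P}(1)$. Hence $\hat\beta\to0$ in probability. Also,

$$|\hat e|\,\|\hat R\|_2^2\le p^{1/4}\log(p)\,\|\hat R\|_4^2\le p^{-1/4}\log(p)\,\|\hat R\|_4^4 .$$

This proves the first claim.

Now let $p=o(n^2)$, and put $\Delta_{jk}=(\hat\Sigma_{jk}-\Sigma_{jk})/(\Sigma_{jj}\Sigma_{kk})^{1/2}$. Then $\mathbf E\Delta_{jk}^4\lesssim n^{-2}$, so $\max_j|\Delta_{jj}|\le\frac12$ with probability tending to one. On that event,
$$|\hat R_{jk}-R_{jk}|\lesssim|\Delta_{jk}|+|\Delta_{jj}|+|\Delta_{kk}|.$$
Therefore $\|\hat R-R\|_4^4=O_{\mathbf P}(p^2/n^2)=o_{\mathbf P}(\|R\|_4^4)$.

Finally, (13) and $1/n=o(s)$ give $\hat L=\nu+o_{\mathbf P}(s+\nu)$ and $\hat\nu_4=\nu_4+o_{\mathbf P}((s+\nu)^2)$. This handles the second summand. ∎

### C.4 Proof of Theorem 2

**(a)** Since $\delta^2=o(s)$, Lemmas C.1 and C.2 give

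$$T_n=\sqrt{\frac pm}\Big(\sum_{i\le m}\frac{\bar H_4(\boldsymbol\zeta_i)}3-\sum_{i>m}\frac{G(\mathbf g_i)}{1+2\nu}\Big)+o_{\mathbf P}(\sigma_n).\tag{14}$$

The main term has variance $\sigma_n^2$, and Lemma E.1 verifies Lyapunov's condition. The result follows from Lemma C.3.

**(b)** The $p$ marginal sample kurtoses are i.i.d. copies of $m\|\mathbf z\|_4^4/\|\mathbf z\|_2^4$, with $\mathbf z\sim N(0,I_m)$. Their mean and variance are

$$\frac{3m}{m+2}\qquad\text{and}\qquad\frac{24m^2(m-1)}{(m+2)^2(m+4)(m+6)}\sim\frac{24}m .$$

After centering, this variable has the form $P(\mathbf z)/\|\mathbf z\|^4$ with $P$ a quartic, and it is independent of $\|\mathbf z\|$. Lemma E.1 therefore bounds its standardized fourth moment.

Lemma C.2 gives $\check\kappa-3=o_{\mathbf P}((pn)^{-1/2})$. By Lyapunov's theorem,

$$T_n-\frac{4\sqrt{pm}}{m(m+2)}\Rightarrow N(0,8/3).$$

The $\hat R_{jk}$ with $j<k$ are pairwise independent, with $\mathbf E\hat R_{jk}^4=3/(n(n+2))$ and $\mathbf E\hat R_{jk}^8\lesssim n^{-4}$. So $\|\hat R\|_4^4=(p+3p^2/n^2)(1+o_{\mathbf P}(1))$.

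Since $p\ge n$ eventually and $\operatorname{tr}\Sigma=1$, we have $\|\hat\Sigma\|_{\rm op}=O_{\mathbf P}(1/n)$, and hence $\hat\nu_4=O_{\mathbf P}(n^{-3})$. The analogue of (11) gives $\hat L=O_{\mathbf P}(1/p)$. With Lemma C.3, this yields

$$\hat\sigma_n^2=\tfrac83(1+3p/n^2)(1+o_{\mathbf P}(1)).$$

The centering term above is $O_{\mathbf P}(\hat\sigma_n/\sqrt n)$, so (b) follows.

**(c)** Here $r=\nu=1/p$ and $\delta\sqrt r=o(s)$, so the errors in Lemmas C.1 and C.2 remain negligible. In each half of the data, the terms $\sqrt p(\eta_i^2-\mathbf E\eta_i^2)=Y_i^2-\mathbf EY^2$ add an independent contribution with variance $\operatorname{var}(Y^2)$. Thus $T_n\Rightarrow N(0,\frac83+2\operatorname{var}(Y^2))$, while $\hat\sigma_n^2\to\frac83$ by Lemma C.3. ∎

## D Power

Let $\psi_i=\bar H_4(\boldsymbol\zeta_i)/(\sqrt{24}\,s)$ and $Z_k=k^{-1/2}\sum_{i\le k}\psi_i$.

**Lemma D.1.** *If Assumption 1 holds and $r=o(s)$, then $S_n=Z_n+o_{\mathbf P}(1)$. If also $\xi_1/\xi_2\to1$ in probability, then $S_n^*=Z_n+o_{\mathbf P}(1)$.*

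*Proof.* Condition on $\mathbf t\in\mathcal E$, and write $h_{1,i}$ for the first projection evaluated at observation $i$. Hoeffding's decomposition and (8) give

$$U=\frac kN\sum_ih_{1,i}+O_{L^2}(s/N),\qquad q_i=h_{1,i}+O_{L^2}(s/\sqrt N).$$

By Chebyshev's inequality and (8), $\frac1N\sum_ih_{1,i}^2/\mathbf Eh_1^2\to1$. So (3) equals $N^{-1/2}\sum_ih_{1,i}/\|h_1\|_{L^2}+o_{\mathbf P}(1)$.

Lemma B.1 gives $\tau_2,\tau_4\to1$ in probability and, with (4),

$$\mathbf E\Big(\frac1p\sum_j(t_j^4-1)H_4(\zeta_{1j})\Big)^2\lesssim\frac{s^2}{n_0}.$$

By (7), the conditional $L^2$ distance between $h_{1,1}/\|h_1\|_{L^2}$ and $\psi_1$ therefore tends to zero in probability. Both variables are centered and $N/n\to1$, so the first claim follows. For the second, use (9) and the fact that $\mathbf E(c_1^4\mid\xi_1)\to\frac14$ in $L^2$. ∎

### Proof of Theorem 3

**(a)** Under $P_n$, we have $S_n=Z_n+o_{\mathbf P}(1)$. Since $\nu=o(s)$, (14) gives $T_n/\hat\sigma_n=Z_{n/2}+o_{\mathbf P}(1)$. Extend $Q_n$ by giving $\mathbf z_i$ the same conditional law given $\mathbf x_i$ as under $P_n$. This preserves contiguity, so both expansions also hold under $Q_n$.

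Let $\tilde\psi_i=\psi_i1\{|\psi_i|\le n^{1/8}\}$. All moments of $\psi_i$ under $P_n$ are bounded uniformly in $n$. Hence $\mathbf E_P\tilde\psi_1=o(n^{-1/2})$ and $\mathbf E_P\tilde\psi_1^2\to1$. Also, $\tilde\psi_i=\psi_i$ for all $i\le n$ with probability tending to one under $P_n$, and thus under $Q_n$.

The Hellinger distance between $P_n$ and $Q_n$ is $O(n^{-1/2})$, since otherwise the product measures would be asymptotically singular along a subsequence. It follows that $|\mathbf E_Q\tilde\psi_1^2-\mathbf E_P\tilde\psi_1^2|\lesssim n^{-1/4}$. By Cauchy–Schwarz, $\theta_n=\sqrt n\,\mathbf E_Q\tilde\psi_1$ is bounded. Lindeberg's theorem under $Q_n$ now gives both limits.

**(b)** The condition $r=o(s)$ forces $p\to\infty$. Work on the space of the $\mathbf v_i$. Under the null, take $\mathbf z_i=\mathbf v_i$, which is allowed because the analysis of $S_n$ used only the directions. By Theorem 7.2 of van der Vaart (1998), applied to the $np$ scalar variables, the log-likelihood ratio is

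$$\frac c{24\sqrt{np}}\sum_{i,l}H_4(z_{il})-\frac{c^2}{48}+o_{\mathbf P}(1).$$

Since $\mathbf EH_4(\zeta_{ij})H_4(z_{il})=24M_{jl}^4$, the covariance of the leading term with $Z_n$ is the stated shift. Joint normality along subsequences follows from Lyapunov's theorem and Lemma E.1. Le Cam's third lemma then gives the limit.

For diagonal $\Sigma$, the leading term is $\theta Z_n$ with $\theta=c/\sqrt{24}$. The equal mixture of the alternatives $\pm c$ then has likelihood ratio $e^{-\theta^2/2}\cosh(\theta Z_n)+o_{\mathbf P}(1)$. By the Neyman–Pearson lemma, rejecting for large $|Z_n|$ is asymptotically optimal.

In both (a) and (b), Lemma D.1 gives $S_n^*-S_n=o_{\mathbf P}(1)$ under the null. By contiguity, this also holds under the alternatives.

**(c)** Define $t_j$ as in Appendix B.1, with the copies of $Y$ in place of the Gaussian variables. The moment generating function of $\log|Y|$ is finite near zero, so the proof of Lemma B.1 gives $\mathbf E|t_j^k-1|\to0$ for $k=2,4$.

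The law of large numbers then yields $\Gamma\to I_2$ and $\rho\to0$ in probability. It also shows that the kurtosis of the entries of $\mathbf y\cos\theta+\mathbf y'\sin\theta$ converges, uniformly in $\theta$, to
$$\kappa_\theta=3+(\kappa-3)(\cos^4\theta+\sin^4\theta).$$
Therefore $h\to9\big(\langle1/\kappa_\theta\rangle-1/\kappa\big)\ne0$ in probability. Since $h$ is bounded, $U$ converges to the same constant and $\hat v$ stays bounded. Hence $|S_n|\to\infty$ in probability. ∎

## E Background results

**Lemma E.1** (Janson, 1997, Theorem 5.10). *If $P$ is a polynomial of degree at most $d$ in jointly Gaussian variables and $1\le q<\infty$, then $\|P\|_{L^q}\le C_{d,q}\|P\|_{L^1}$.*

**Lemma E.2** (Leung, Shao and Zhang, 2023, Theorem 3.1; for $k=2$, Wang, Jing and Zhao, 2000). *Let $h$ be a symmetric kernel of degree $k<N/2$ in i.i.d. variables, with $\mathbf Eh=0$ and $\mathbf E|h|^3<\infty$. Suppose that its first projection satisfies $\|h_1\|_{L^2}>0$. Then, for an absolute constant $C$, the statistic (3) satisfies*

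$$\sup_x\Big|\mathbf P\big(\sqrt N\,U/\hat v\le x\big)-\Phi(x)\Big|\le\frac{Ck\,\mathbf E|h|^3}{\sqrt N\,\|h_1\|_{L^2}^3}.$$
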